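\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title[Interval exchanges with many generic measures]{There exist interval exchanges of genus $g$\\ with $2g-O(1)$ generic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The ergodic measures of minimal interval exchange transformations (IETs) were counted in the 1970s. Katok \cite{Ka} and Veech \cite{Ve} showed that there are at most $g$ of them, where $g$ is the genus of the translation surface that suspends the map. For an exchange of $d$ intervals this is at most $d/2$. Examples of Sataev \cite{Sa} attain the bound in every genus. Here we count the following larger class of measures.

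\begin{defin}
Let $T$ be an IET of $[0,1)$ and $\mu$ an invariant probability measure. A point $x$ is \emph{generic} for $\mu$ if $\frac1n\sum_{i=0}^{n-1}\phi(T^ix)\to\int\phi\,d\mu$ for all $\phi\in C[0,1]$. We call $\mu$ \emph{generic} when such a point exists.
\end{defin}

Ergodic measures are generic by Birkhoff's theorem. Chaika and Masur \cite{CM} found a minimal IET on $6$ intervals with two ergodic measures and a third generic measure. They asked for a bound on the number of generic measures, and whether a measure can be generic for $T$ but not for $T^{-1}$. Cyr and Kra \cite{CK} gave the bound $d-2$ for $d>2$. Masur \cite{Ma} gave the bound $g+s-1$, where $s$ is the number of zeros of the suspension, for measures having a point that is generic in both time directions. He left open whether every generic measure has such a point. The example of \cite{CM} has genus $3$, so its three measures stay within Katok's bound. Bestvina, Chaika and Hensel \cite[Question 2]{BCH} asked whether there can ever be more than $g$ generic measures.

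We show that there can, and we find the maximum up to an additive constant.

\begin{thm}\label{thm:lower}
For every $g\geq 20$ there is a minimal IET $T$ of genus $g$ on $3g$ intervals, satisfying the Keane condition, with exactly $2$ ergodic measures and at least $2g-28$ generic measures. If $4$ divides $g$ it has at least $2g-22$. Some of these measures are not generic for $T^{-1}$.
\end{thm}

\begin{thm}\label{thm:upper}
Let $T$ be a minimal IET on $d$ intervals whose suspension has genus $g\geq2$ and $s$ zeros. Then $T$ has at most
$$\min\{2g-2,\ g+s-1\}\leq \tfrac23(d-1)$$
generic measures.
\end{thm}

\noindent\textbf{Remark:} The maximal number of generic measures is therefore $2g+O(1)$ in genus $g$. Since intervals can be subdivided, it is $\frac23d+O(1)$ on $d$ intervals. The examples exceed $g$ at $g=24$ and exceed $d/2$ at $d=144$. Theorem~\ref{thm:lower} answers the question of \cite{BCH}, and its last sentence answers the questions of \cite{CM} and \cite{Ma} about the direction of time. Theorem~\ref{thm:upper} extends Masur's bound to all generic measures and improves it when $s\geq g$. We do not determine the additive constants.

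\medskip

Several ideas come from earlier work. The plan of making long orbit segments with intermediate statistics, and steering a point through them, is that of \cite{CM}. Building non-uniquely ergodic foliations from sequences of curves and large twists is a known technique; see \cite{Ga,LLR,BCH}. In the upper bound, the separation of generic orbits by their subwords is from \cite{CK}, and counting by disjoint pieces of the surface is from \cite{Ma}. Our loops are close to the colored cycles in Rauzy graphs which Damron and Fickenscher \cite{DF} used to count ergodic measures.

\section{Dehn twists}\label{sec:twists}

Let $T$ exchange the half-open subintervals $I_\sigma$, $\sigma\in\mathcal A$, of $I=[0,1)$ by an irreducible permutation $\pi$, with $|\mathcal A|=d$. The \emph{itinerary} of $x$ lists the intervals visited by $x,Tx,\dots$. For a word $w$ let $[w]$ be the set of points whose itinerary begins with $w$. If $[w]\neq\emptyset$ we call $w$ \emph{admissible}. Then $[w]$ is a half-open interval on which $T^{|w|}$ is a translation. Let $\langle w\rangle\in\Z^{\mathcal A}$ count the letters of $w$, and call $f(w)=\langle w\rangle/|w|$ its \emph{frequency}. Vectors are measured in the $\ell^1$ norm.

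The left endpoints of the $[w]$ with $|w|=n$ are $0$ and the points $T^{-i}\xi$, where $0\leq i<n$ and $\xi$ is one of the $d-1$ interior endpoints of the $I_\sigma$. So at most $(d-1)n+1$ words of length $n$ are admissible. Equality holds for all $n$ exactly when the orbits of the $\xi$ are infinite and disjoint. This is the \emph{Keane condition}, and it implies minimality \cite{Ke}.

The \emph{suspension} of $T$ is glued from a polygon with horizontal diagonal $I$. The polygon has a side $\zeta_\sigma$ above each $I_\sigma$ and a translate of that side below $TI_\sigma$. The upward flow has return map $T$ to $I$, and an itinerary is the sequence of sides crossed. We have $d\geq 2g+s-1$. Conversely, a translation surface with $s\geq1$ zeros and no horizontal saddle connection is obtained by zippered rectangles from an IET on $2g+s-1$ intervals \cite[\S5]{Yo}. Its vertical foliation is then homeomorphic to that of the suspension of this IET.

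The first lemma is standard; compare \cite{Ve,CM}.

\begin{lem}\label{lem:basic}
Let $T$ be minimal.
\begin{enumerate}
\item An invariant probability measure $\mu$ is determined by the vector $(\mu(I_\sigma))_\sigma$. We identify the two.
\item Every limit of frequencies of admissible words, with lengths tending to infinity, is an invariant measure. A point is generic for $\mu$ if and only if the frequencies of the prefixes of its itinerary converge to $\mu$.
\item If all prefixes of an infinite word are admissible, then some shift of it is an itinerary.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The homeomorphism $x\mapsto\mu[0,x)$ conjugates $T$ to the IET with lengths $\mu(I_\sigma)$. So these lengths determine all $\mu([w])$, and the $[w]$ generate the Borel sets.

(2) There are no periodic points, so for each $i\geq1$ the quantity $|T^ix-x|$ is bounded away from $0$. Hence return times to short intervals are uniformly long. Weak limits of empirical measures of long orbit segments therefore have no atoms. So they are invariant, and they give each $I_\sigma$ its limiting frequency. Now apply (1).

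(3) The closures of the intervals of the prefixes have a common point $x$. The word is the itinerary of $x$ under $T$ or under the left-continuous version of $T$. The latter has no periodic points either. So its orbit eventually avoids the endpoints of the $I_\sigma$, and from then on is an orbit of $T$.
\end{proof}

\subsection{A periodic foliation}

Write $g=4m+q+2$ with $m\geq3$ and $6\leq q\leq 9$. Indices $j$ are taken modulo $m$. Let $G$ be the directed graph with the following parts (Figure~\ref{fig}).
\begin{itemize}
\item The \emph{hub} is a path $\beta\to o\to w_1\to\dots\to w_q\to\alpha$. Its edge $o\to w_1$ is called $H$.
\item There are two edges $P_0,P_1\colon w_1\to o$, and $q$ \emph{waiting edges} $W_i\colon w_i\to o$.
\item \emph{Wheel} $j$ has vertices $a_j,a_j',b_j,b_j'$ and eight edges. Four are \emph{rims}, one from each of $a_j,a_j'$ to each of $b_j,b_j'$. The other four are the \emph{spokes}
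$$A_j\colon\alpha\to a_j,\qquad A_j'\colon a_{j+1}\to a_j',\qquad B_j\colon b_j\to\beta,\qquad B_j'\colon b_j'\to\beta.$$
\end{itemize}
Each rim, each $W_i$ and each $P_i$ lies on exactly one simple directed cycle, its \emph{circuit}. Every circuit contains $H$.

\begin{figure}[h]
\begin{tikzpicture}[>=stealth,xscale=1.25]
\node (be0) at (0,0) {$\beta$};
\node (o) at (1,0) {$o$};
\node (w1) at (2.3,0) {$w_1$};
\node (wq) at (3.5,0) {$w_q$};
\node (al) at (4.5,0) {$\alpha$};
\node (a) at (6.7,1) {$a_j$};
\node (an) at (5.3,-1) {$a_{j+1}$};
\node (ap) at (6.7,-1) {$a'_j$};
\node (b) at (8,1) {$b_j$};
\node (bp) at (8,-1) {$b'_j$};
\node (be) at (9,0) {$\beta$};
\path[->] (be0) edge (o) (o) edge node[below]{$H$} (w1)
 (w1) edge[dotted] (wq) (wq) edge (al)
 (w1) edge[bend right=45] node[above]{$P_0,P_1,W_1$} (o)
 (wq) edge[bend left=55] node[below]{$W_q$} (o)
 (al) edge node[above]{$A_j$} (a)
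 (al) edge node[left]{$A_{j+1}$} (an)
 (an) edge node[below]{$A'_j$} (ap)
 (a) edge (b) (a) edge (bp) (ap) edge (b) (ap) edge (bp)
 (b) edge node[above right]{$B_j$} (be)
 (bp) edge node[below right]{$B'_j$} (be);
\end{tikzpicture}
\caption{The hub and wheel $j$. The two copies of $\beta$ are identified.}\label{fig}
\end{figure}

Every vertex has either one incoming and several outgoing edges, or the reverse. Call the single edge the \emph{stem} at that vertex and the others the \emph{branches}. Order the branches cyclically at each vertex, subject to these rules.
\begin{itemize}
\item At $w_i$, the edge $W_i$ comes just after the outgoing hub edge.
\item At $\alpha$, the edge $A_j$ comes just after $A_{j+1}$.
\item At $a_{j+1}$, the edge $A_j'$ comes just after the rim $a_{j+1}b_{j+1}$.
\item At $\beta$, the order is $B_m,\dots,B_1,B_m',\dots,B_1'$.
\end{itemize}
This list names one end of each waiting edge and each spoke. We call that end its \emph{door}. Note the following property.
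\begin{equation}\label{eq:door}
\parbox{0.85\textwidth}{The branch just before a spoke of wheel $j$ at its door lies on the circuit of $a_{j+1}b_{j+1}$ or of $a_{j+1}b'_{j+1}$. These two circuits contain no edge of wheel $j$.}\tag{D}
\end{equation}

Give the edges positive weights by adding up all circuits. At each vertex the weight of the stem is then the sum of the weights of the branches. For each edge take a flat cylinder with vertical closed leaves of that length. Its left boundary corresponds to the tail of the edge and its right boundary to the head. At a vertex, cut the boundary of the stem into arcs, one for each branch, in the cyclic order going upward. Glue each arc to the whole boundary circle of its branch. The arcs become vertical saddle connections from a single zero to itself. We call them \emph{petals}.

The graph has $V=4m+q+3$ vertices and $E=8m+2q+4$ edges. So the surface has genus $E-V+1=g$, and it has $V=g+1$ zeros. After a shear preserving the vertical direction it has no horizontal saddle connection. We may therefore regard its vertical foliation $\F_0$ as that of the suspension $S$ of a periodic IET on $d=3g$ intervals. Let $\pi$ be the permutation of this IET.

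Call an oriented measured foliation $\F$ of $S$ \emph{adapted} if it crosses all sides $\zeta_\sigma$ transversely upward, and is the image of $\F_0$ under a diffeomorphism equal to the identity near the zeros. Its cylinders and petals are indexed by $G$ as before. By the Poincar\'e--Bendixson theorem its leaves cross the polygon from bottom to top. So $\F$ defines an IET with permutation $\pi$, whose lengths are the normalized transverse measures of the sides.

The closed leaves in the cylinder of an edge $e$ spell a cyclic word. We write $|e|$ and $f(e)$ for its length and frequency. The admissible words are exactly the subwords of these periodic words. Each petal spells a finite word.

A \emph{chain} is a sequence of petals at one zero, in which each petal is followed by itself or by the next one in the cyclic order. We bypass the zero on the side of the branch in the first case, and on the side of the stem in the second. A chain then spells the words of its petals, separated by junction words of bounded length which do not depend on $\F$. The periodic word of a branch is spelled by a chain $ppp\cdots$. That of a stem is spelled by the chain running through all the petals in order.

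\subsection{Twisting}

Let $\F$ be adapted. Choose a circuit, and a direction along it, forward or backward. Draw a simple closed curve $\delta$ transverse to $\F$ which passes through the cylinders of the circuit in that direction. In each cylinder it spirals upward for a number of turns that we may choose, crossing the sides upward. At each vertex of the circuit it crosses one petal. We put that crossing at the beginning of the petal, before the petal meets any side.

The word of $\delta$ consists of one \emph{block} for each edge of the circuit. Each block is a subword of the periodic word of its edge. Two consecutive blocks together are a subword of a chain.

\begin{lem}\label{lem:twist}
Given finitely many disjoint curves of this kind, there is an adapted foliation $\F'$ whose edge and petal words arise from those of $\F$ as follows: at each crossing with one of the curves, insert two copies of the word of that curve, read from the crossing. Moreover:
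\begin{enumerate}
\item Edges off the circuits keep their words. The old word of each petal is a suffix of its new word.
\item Suppose the curves make more than $K$ turns in each cylinder they cross. Then every subword of length at most $K$ of a new chain is a subword of an old chain. Every new admissible word of length at most $K$ is a concatenation of at most three old admissible words.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $\delta$ and the leaves are transverse to each other, and they cross the sides in the same direction. So a thin annulus about $\delta$ has coordinates $(\theta,t)\in\R/\Z\times[0,1]$ with three properties: $\delta$ is a circle oriented by $\theta$; the sides meet the annulus in segments on which $\theta$ is constant; and both $\theta$ and $t$ increase along leaves. Apply the double Dehn twist $(\theta,t)\mapsto(\theta+2\rho(t),t)$, where $\rho$ is smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$. Along an image leaf $\theta$ still increases, and its total increase is larger by $2$. Doing this for each curve gives $\F'$. Statement (1) follows from where we put the crossings.

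For (2), a word of length at most $K$ contains no whole block. So it lies in two consecutive blocks, or in an old stretch together with the inserted blocks on either side of it. This gives at most three pieces. In a new chain, such a stretch and its two neighboring blocks follow a single old chain.
\end{proof}

We call the passage from $\F$ to $\F'$ a \emph{twist}. Suppose we use one circuit and let the number of turns in one edge $e$ tend to infinity, keeping the others fixed. Then the new frequency of every edge of the circuit tends to the old $f(e)$. When that number is large we say that $e$ is \emph{dominant}.

For $0<c<1$, to \emph{paint} a waiting edge $W$ with $c$ is to perform the following four twists.
\begin{enumerate}
\item Twist along the circuit of $P_0$ with $P_0$ dominant.
\item Twist along the circuit of $W$ with $H$ dominant.
\item Twist along the circuit of $P_1$ with $P_1$ dominant.
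\item Twist along the circuit of $W$, with very long blocks in $W$ and $H$ whose lengths are nearly in the ratio $(1-c):c$.
\end{enumerate}
This makes $f(W)$ as close as we like to $(1-c)f(P_0)+cf(P_1)$.

\subsection{Tokens}

Tokens are provisional itineraries for the generic points. A \emph{token} on an edge $e$ is an infinite word $z$ of one of two kinds.
\begin{itemize}
\item It is \emph{seated} on $e$ if it is spelled by a closed leaf of $e$.
\item It is \emph{at the door} of $e$ if it is a suffix of the word of the chain $p^-ppp\cdots$. Here $p$ is the petal of $e$ at its door and $p^-$ is the preceding petal.
\end{itemize}
In both cases $z$ has asymptotic frequency $f(z)=f(e)$. By Lemma~\ref{lem:twist}(1), after a twist whose circuits avoid $e$, the same word $z$ is still a token on $e$ of the same kind.

Tokens on the circuits of a twist have to be replaced. Given $R$ and $\eps$, call $z'$ a \emph{continuation} of $z$ if both of the following hold.
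\begin{itemize}
\item The two words share a prefix of length at least $R$ which occurs in the new word of $H$.
\item Every longer prefix of $z'$ has frequency within $\eps$ of the segment from $f(z)$ to $f(z')$.
\end{itemize}

\begin{lem}\label{lem:moves}
Given $K,R$ and $\eps$, each move below can be made by one twist, with more than $K$ turns in every cylinder crossed, so that each token involved is replaced by a continuation. In (1) and (2) assume that whenever a token is at the door of an edge of the circuit, $\delta$ enters that edge through its door.
\begin{enumerate}
\item \emph{Seating.} If the circuit carries just one token, that token can be seated on any edge of the circuit. Its frequency changes by less than $\eps$.
\item \emph{Delivery.} Let the tokens on the circuit be $z_1,\dots,z_r$, on distinct edges $e_1,\dots,e_r$. Let $e_1',\dots,e_r'$ be edges off the circuit. Suppose that $\delta$, read from a suitable point, passes through $e_1,\dots,e_r$ in this order, and afterwards crosses the petals preceding the doors of all the $e_i'$. Then each $z_i$ can be moved to the door of $e_i'$.
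\item \emph{Balancing.} Suppose each rim of wheel $j$ has a seated token, and the four circuits of these rims carry no other token. Then each token can be seated again on its rim, with a change of frequency less than $\eps$, so that the following hold. The ratios of the four rim lengths are within $\eps$ of $1$. The frequency of each spoke of wheel $j$ is within $\eps$ of the average of the frequencies of the two rims of wheel $j$ that it meets.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be a token on $e$, and let $\delta$ make $n$ turns in $e$. Then the word of $\delta$ contains a prefix of $z$ of length $n|e|+O(1)$, which ends with the block of $e$. For a seated token this is clear. For a token at the door, $\delta$ reads $p^-$ just before entering $e$, and then reads $ppp\cdots$. Since $\delta$ crosses $H$, this prefix occurs in the new word of $H$.

(1) Make $e$ dominant. The new word of any edge of the circuit contains this prefix. Let $z'$ be the periodic word of that edge, starting at the prefix. Apart from $O(1)$ letters, its period consists of two blocks of $e$. So as $n\to\infty$ all longer prefixes have frequency uniformly close to $f(e)$.

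(2) Let $\delta$ make $n_i$ turns in $e_i$. Choose $n_r$ large, then $n_{r-1}$ much larger, and so on. Let $p$ be the petal at the door of $e_i'$. To form $z_i'$, start with the prefix of $z_i$ just described, follow $\delta$ to its crossing with $p^-$, and then follow the old chain $p^-ppp\cdots$. The new word of $p^-$ is two copies of the word of $\delta$ followed by the old word of $p^-$. So $z_i'$ is at the door of $e_i'$. It consists of a long prefix of $z_i$, then a stretch whose length does not depend on $n_1,\dots,n_i$, and then the periodic word of $e_i'$. Hence it is a continuation of $z_i$ when $n_i$ is large.

(3) We first draw disjoint curves along the four circuits, all forward. Arcs across a cylinder can be drawn disjointly, each with more than $K$ turns, provided their endpoints have the same cyclic order on both boundaries. Only the hub cylinders are crossed by more than two of the curves. In these we use the cyclic order
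$$a_jb_j,\quad a_j'b_j,\quad a_j'b_j',\quad a_jb_j'.$$
This can be arranged at $\beta$, because the two curves through $B_j$ are adjacent in the order, and so are the two through $B_j'$. It can be arranged at $\alpha$, because the same holds for $A_j$ and $A_{j+1}$. At every other hub vertex all four curves cross one petal, and we may order the crossings as we like.

Each rim is crossed only by its own curve, so we may add turns there freely. Add turns until all four rim blocks have length $n+O(1)$, twist along the four curves, and let $n\to\infty$. Each rim gets length $2n+O(1)$, and its token is treated as in (1). Each spoke of wheel $j$ is crossed by exactly two curves, those of the two rims it meets. Its new word consists of two blocks from each of these rims and $O(1)$ other letters.
\end{proof}

\subsection{The sequence of twists}

We use $m-1$ \emph{crews} of eight tokens. A crew has one token for each type of edge in a wheel. In crew $t$, where $1\leq t\leq m-1$, a token has the \emph{label} $(9t+n)/(9m)$, with $n$ given by its type:
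$$\begin{array}{c|cccccccc}
\text{type}& ab& a'b& a'b'& ab'& A& A'& B& B'\\ \hline
n&0&2&8&6&3&5&1&7
\end{array}$$
The $8(m-1)$ labels are distinct and lie in $(0,1)$. Within a crew, the label of a spoke is the average of the labels of its two rims. A continuation keeps the label.

In \emph{position $j$}, wheel $j$ is vacant and each other wheel holds a crew, with rim tokens seated and spoke tokens at their doors. There is one exception: $A_{j+1}$ is vacant, and its token is at the door of a waiting edge. Start with $\F_0$ and arbitrary tokens in position $0$. A \emph{round} passes from position $j$ to position $j+1$ in four steps.

\smallskip
\emph{Step 1.} Treat the circuits of the rims of wheel $j+1$ in the order $ab$, $ab'$, $a'b$, $a'b'$. Run the first two backward and the last two forward. For each circuit do the following. For every token on it, paint a vacant waiting edge with the label of that token. Deliver the tokens to these edges. Seat the rim token on $H$, using the circuit of its waiting edge run forward. Then seat it on the rim of the same type in wheel $j$, using the circuit of that rim.

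\emph{Step 2.} Balance wheel $j$.

\emph{Step 3.} Take the four spoke tokens of this crew one at a time. Seat each on $H$ as in Step 1. Then deliver it to its spoke in wheel $j$, along the circuit given by \eqref{eq:door}.

\emph{Step 4.} Twist along the circuit of $P_0$ with $P_0$ dominant. Then twist along the circuit of each rim of wheel $j+1$ and of each vacant waiting edge, always with $H$ dominant.
\smallskip

We check that Lemma~\ref{lem:moves} applies. Besides a rim token, the first circuit in Step 1 carries the token of $B_{j+1}$, and the second carries that of $B_{j+1}'$. These edges have their doors at their heads, and we run backward. The third circuit carries the tokens of $A_{j+2}$ and $A'_{j+1}$. These have their doors at their tails, and we run forward. The fourth then carries only its rim token. All four circuits contain the whole hub, so they cross the petal preceding the door of every waiting edge. At most six waiting edges are in use at once: one from the previous round, four for the spoke tokens just named, and one for a rim token. The circuits of wheel $j$ use only the hub, wheel $j$ and the vacant edge $A_{j+1}$. After Step 1, wheel $j+1$ and $A_{j+2}$ are vacant. So no twist meets a token other than those it is meant to move, and the round ends in position $j+1$.

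Repeat rounds forever. Let $\F_k$ be the foliation after $k$ twists and $T_k$ its IET. Let $\Lambda_k$ be the greatest length of an edge word of $\F_k$. For the next twist we use parameters $K_k,R_k,\eps_k$ such that
\begin{itemize}
\item $K_k$ increases with $k$, and $K_k\geq(k+2)\Lambda_k$;
\item $R_k$ exceeds $k$ and the lengths of all shared prefixes used so far;
\item $\sum\eps_k<\frac12|f(P_0)-f(P_1)|$, where the right side is computed in $\F_0$.
\end{itemize}
The approximations in painting and in Step 4 are also made to within $\eps_k$. The right side above is positive. Indeed, the letter counts of a closed leaf determine its homology class, and a curve along the circuit of $P_0$ meets a leaf of $P_0$ once and misses $P_1$.

\begin{thm}\label{thm:technical}
A subsequence of the $T_k$ converges to an IET $T$ with permutation $\pi$ which satisfies the Keane condition. Its invariant probability measures form a nondegenerate segment $\mu_c=(1-c)\mu_0+c\mu_1$, $0\leq c\leq1$. The measure $\mu_c$ is generic for every label $c$.
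\end{thm}

The endpoints $\mu_0,\mu_1$ are the ergodic measures, so they are generic too. In total we get $8m-6=2g-2q-10$ generic measures. Since $q\leq9$, and $q=6$ when $4$ divides $g$, this gives Theorem~\ref{thm:lower} except for its last sentence.

\subsection{Outline of proof}

The next subsection shows that the frequencies converge, and identifies $T$ and its invariant measures. Section~\ref{sec:points} turns the tokens into generic points. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} and does not use the construction. Section~\ref{sec:inverse} applies its lemmas to $T^{-1}$.

\subsection{Convergence of frequencies and lengths}

A round consists of a bounded number of twists. In any $m$ consecutive rounds every petal is crossed, and every token is delivered to a freshly painted waiting edge. In particular the lengths of all petal words tend to infinity.

\begin{prop}\label{prop:freq}
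As $k\to\infty$, the frequencies $f(P_0)$ and $f(P_1)$ converge to distinct vectors $\mu_0$ and $\mu_1$. The frequency of the token with label $c$ converges to $\mu_c=(1-c)\mu_0+c\mu_1$. At the ends of the rounds, every vacant edge other than $P_1$ has frequency $\mu_0+o(1)$.
\end{prop}

\begin{proof}
The edge $P_i$ is crossed only when it is dominant. So the first claim follows from the choice of $\eps_k$. A waiting edge painted with $c$ therefore has frequency $\mu_c+o(1)$. A token keeps this frequency, up to $o(1)$, when it is seated on $H$, seated on a rim, or balanced. After Step 2, each spoke of wheel $j$ has frequency $\mu_c+o(1)$, where $c$ is the average of two rim labels. This $c$ is the label of the token delivered to that spoke, and by \eqref{eq:door} Step 3 does not change the spoke. The last claim follows from Step 4, whose circuits cover all vacant edges except $P_1$.
\end{proof}

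Let $\cL$ be the set of words $w$ that are admissible for some $T_k$ with $|w|\leq K_k$.

\begin{prop}\label{prop:limit}
A subsequence of the $T_k$ converges to an IET $T$ whose set of admissible words is $\cL$. It satisfies the Keane condition, and its invariant probability measures are the $\mu_c$, $0\leq c\leq1$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:twist}(2) and induction give the following.
\begin{equation}\label{eq:chain}
\parbox{0.85\textwidth}{If $k'\geq k$, every $T_{k'}$-admissible word of length at most $K_k$ is a subword of a chain of $\F_k$.}\tag{C}
\end{equation}

Let $w\in\cL$. It occurs in the periodic word of some edge of some $\F_k$ with $|w|\leq K_k$. The next curve to cross that edge makes more than $K_k$ turns there, so it contains $w$. After that twist the word of $H$ contains $w$. By induction so does every later curve, since every curve crosses $H$. A petal crossed by such a curve contains $w$ from then on. So for some $k_1$, all petals of $\F_{k_1}$ contain $w$.

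By \eqref{eq:chain}, for $k'\geq k_1$ every $T_{k'}$-admissible word of length $2\Lambda_{k_1}$ contains $w$. Lebesgue measure is invariant, so the interval $[w]$ of $T_{k'}$ has length at least $1/(2\Lambda_{k_1})$.

Applied to single letters, this shows that a subsequence of the length vectors has a positive limit. The limit defines $T$. The length of $[w]$ is a continuous function of the length vector. So every word of $\cL$ is admissible for $T$. Conversely, a word admissible for $T$ is admissible for infinitely many $T_k$, and so lies in $\cL$.

We have also shown that, for fixed $n$ and large $k$, the maps $T$ and $T_k$ have the same admissible words of length $n$. The only saddle connections of $\F_k$ are the petals, and for large $k$ their words are longer than $n$. Then $0$ and the points $T_k^{-i}\xi$, $0\leq i<n$, are distinct. Hence $T$ has $(d-1)n+1$ admissible words of length $n$ for every $n$, which is the Keane condition.

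The words of $P_0$ and $P_1$ lie in $\cL$. By Lemma~\ref{lem:basic}, $\mu_0$ and $\mu_1$ are invariant measures of $T$. Let $\mu$ be ergodic and let $k$ be the end of a round. By \eqref{eq:chain}, the first $K_k$ letters of the itinerary of a $\mu$-generic point lie in a chain of $\F_k$. Since $\Lambda_k=o(K_k)$, their frequency is within $o(1)$ of the convex hull of the frequencies of the edges. By Proposition~\ref{prop:freq}, $\mu$ lies on the segment from $\mu_0$ to $\mu_1$.
\end{proof}

\section{Producing the generic points}\label{sec:points}

Fix a label $c$, and let $z^0,z^1,z^2,\dots$ be the successive tokens with that label. Let $n_i$ be the length of the shared prefix which makes $z^{i+1}$ a continuation of $z^i$. The $n_i$ increase to infinity, so the $z^i$ converge to an infinite word $z$. Each shared prefix occurs in a word of $H$ and so lies in $\cL$. Thus all prefixes of $z$ are admissible for $T$.

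If $n_i<n\leq n_{i+1}$, the prefix of $z$ of length $n$ is a prefix of $z^{i+1}$. Its frequency is therefore within $o(1)$ of the segment from $f(z^i)$ to $f(z^{i+1})$. Both ends of this segment tend to $\mu_c$ by Proposition~\ref{prop:freq}. So the frequencies of the prefixes of $z$ converge to $\mu_c$. By Lemma~\ref{lem:basic}, a shift of $z$ is the itinerary of a point, and that point is generic for $\mu_c$. This proves Theorem~\ref{thm:technical}. \qed

\section{Bounding the number of generic measures}\label{sec:upper}

In this section $T$ is any minimal IET whose suspension $X$ has genus $g\geq2$. We attach disjoint closed curves to the generic measures and sort them into two kinds. There are at most $g$ curves of the first kind. Each curve of the second kind accounts for two of the $3g-3$ curves of a pants decomposition.

\subsection{Loops and lassos}

The map $T$ and the generic points are fixed. All other objects depend on an index tending to infinity, and statements about them hold for large values of the index. Write $a\ll b$ for $a=o(b)$, write $a\lesssim b$ for $a=O(b)$, and write $a\asymp b$ if $a\lesssim b\lesssim a$. We pass to subsequences, finitely often, so that frequencies converge, combinatorial types are constant, and any two quantities being compared satisfy one of $\ll$, $\asymp$, $\gg$. A \emph{scale} is a sequence of integers tending to infinity. Moving each generic point along its orbit, we assume that its forward orbit avoids the endpoints of the $I_\sigma$.

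For a vector $\nu$ and a word $w$, let
$$D_\nu(w)=\max\big\{\,\big|\langle w'\rangle-|w'|\nu\big| : w'\text{ is a subword of }w\big\}.$$
If $|u|\to\infty$, the \emph{color} of $u$ is $\nu=\lim f(u)$. We call $u$ \emph{pure} if $D_\nu(u)\ll|u|$, and \emph{impure} otherwise. Let $x$ be generic for $\mu$, and let $x[n]$ be the prefix of length $n$ of its itinerary. Then $D_\mu(x[n])=o(n)$. This has the following consequence.
\begin{equation}\label{eq:pure}
\parbox{0.85\textwidth}{A word of length $\asymp n$ which occurs in the itinerary of $x$ at a time $\lesssim n$ is pure and has color $\mu$.}\tag{P}
\end{equation}

Suppose the segment of $I$ between $y$ and $T^\ell y$ contains no $T^iy$ with $0<i<\ell$. We call this segment a \emph{bridge}. The flow line from $y$ to $T^\ell y$, followed by the bridge, is an oriented simple closed curve $\gamma$, which we call a \emph{loop}. It has the following data.
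\begin{itemize}
\item Its \emph{word} $u$ is the first $\ell$ letters of the itinerary of $y$, and its \emph{length} is $|\gamma|=\ell$.
\item Its \emph{drift} is $h=T^\ell y-y$, which is not zero.
\item Its \emph{depth} is the number of initial letters shared by the itineraries of $y$ and $T^\ell y$.
\end{itemize}
If the depth is at least $n$, then the first $n$ letters of the itinerary of any point of $\gamma\cap I$ form a subword of $u^\infty$. We only use loops whose depth tends to infinity. Their length tends to infinity too, because a fixed word cannot have all its powers admissible. Color and purity of a loop refer to its word. Two loops are \emph{alike} if their lengths are $\asymp$ and they are both pure or both impure.

Let $x$ be generic for $\mu$. A \emph{lasso of $x$ at scale $n$} consists of a loop starting at $y=T^tx$ together with a \emph{tail}, the flow line from $x$ to $y$. We require that the tail meet the loop only at $y$, that $t+\ell\lesssim n$, and that the depth be $\gtrsim n$. A power of $u$ of length $\asymp n$ occurs at time $t$, so the loop has color $\mu$ by \eqref{eq:pure}. The lasso is \emph{tight} if $u$ is impure and $t$ is the time of its first occurrence. In that case $t\gg\ell$, again by \eqref{eq:pure}.

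If $t>0$, the tail reaches $y$ from below, while the loop reaches $y+h$ from below and then runs along the bridge to $y$. So the tail lies to the left of the loop if $h>0$, and to the right if $h<0$.

\begin{lem}\label{lem:lasso}
Let $x$ be generic for $\mu$ and let $n$ be a scale.
\begin{enumerate}
\item Let $u$ be an impure word which is not a proper power. Suppose it occurs in the itinerary of $x$ at a time $\lesssim n$, and $u^r$ is admissible with $r|u|\gtrsim n$. Then $x$ has a tight lasso at scale $n$ with word $u$.
\item The point $x$ has a lasso at scale $n$ which is tight or has a pure loop.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\ell=|u|$, let $t$ be the time of the first occurrence of $u$, and put $y=T^tx$. By \eqref{eq:pure}, $\ell\ll t\lesssim n$, so $r\to\infty$. On $[u]$ the map $T^\ell$ is translation by some $h\neq0$. Since $u^r$ is admissible, $[u]$ is longer than $(r-1)|h|$. The point $y-h$ is not in $[u]$, for otherwise it would equal $T^{t-\ell}x$ and give an earlier occurrence. Hence $y+ih\in[u]$ for $0\leq i\leq r-2$, and the depth is at least $(r-2)\ell\gtrsim n$. The segment from $y$ to $y+h$ lies in $[u]$. It therefore contains no $T^ix$ with $i<t$. It contains none with $t<i<t+\ell$, because $u$ is not a proper power.

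(2) Read the subwords of length $n$ of the itinerary in order. Let $t+\ell$ be the first time that one repeats, and let $t$ be the time of its earlier occurrence. Then $t+\ell\leq(d-1)n+1$. The interval of the repeated word contains no other $T^ix$ with $i\leq t+\ell$, so we have a lasso. Its word $u$ is not a proper power, since $u^\infty$ has $\ell$ distinct subwords of length $n$. If $u$ is impure, apply (1).
\end{proof}

\begin{lem}\label{lem:disjoint}
Fix a scale $n$. Consider lassos at scale $n$, and loops of length $\ll n$ and depth $\gtrsim n$. Any two of these objects with different colors are disjoint.
\end{lem}

\begin{proof}
If they meet, they meet at a point of $I$. Take $n_1\asymp n$ smaller than both depths. The first $n_1$ letters of the itinerary of that point would have both colors. For a lasso this follows from \eqref{eq:pure}, and for a loop from periodicity.
\end{proof}

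Let $\Gamma$ be a family of boundedly many disjoint loops. A \emph{piece} is a component of their complement in $X$. A \emph{side} of a piece $W$ is a left or right side of a loop that faces $W$; one loop may give $W$ two sides. A side is \emph{long} if its length is $\asymp$ the greatest length of a side of $W$.

\begin{lem}\label{lem:match}
Let $W$ be a piece whose longest side has length $\ell$. The cyclic word of that side shares a subword of length $\asymp\ell$ with the cyclic word of another side. In particular $W$ has at least two long sides. If it has exactly two, their loops are alike and have the same color.
\end{lem}

\begin{proof}
The loops meet $I$ in finitely many points and bridges. Call the components of the rest of $I$ \emph{gaps}. Call a gap exceptional if its closure meets a bridge or an endpoint of some $I_\sigma$, or if the closure of its image meets a bridge. There are boundedly many exceptional gaps. To see this for the last condition, suppose a gap satisfies only that condition. Its image is an interval whose ends lie on the flow lines of the loops, and so are not interior to a bridge. The closure of the image then contains an endpoint of a bridge, and the images of different gaps are disjoint.

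Any other gap has both ends in the same $I_\sigma$, and $T$ maps it onto a gap. As $T$ is injective and has no periodic points, these gaps form boundedly many strings $J,TJ,\dots,T^iJ$, each followed by an exceptional gap. Along a string the left ends follow one loop and the right ends follow one loop, and they spell the same word.

So, after discarding boundedly many letters, the words of the sides of $W$ are cut into boundedly many subwords which are matched in equal pairs. Each pair joins a right side to a left side. This gives the first claim. Suppose $u$ and $u'$ are the words of the only two long sides. Up to $o(\ell)$ letters they consist of the same boundedly many subwords. So they have the same color $\nu$, and $D_\nu(u)\ll\ell$ if and only if $D_\nu(u')\ll\ell$.
\end{proof}

Given scales $\ell\ll n$, call a scale $n'$ \emph{just above} $\ell$ if $\ell\ll n'\ll n$ and $D_\mu(x[t])\ll\ell$ whenever $t\lesssim n'$. This is required for each of the finitely many generic points $x$ under discussion, with its measure $\mu$. Since $D_\mu(x[t])=o(t)$, any $n'$ for which $n'/\ell\to\infty$ slowly enough will do. A word of length $\asymp\ell$ occurring at a time $\lesssim n'$ is then pure.

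\begin{lem}\label{lem:descent}
Let $\ell\ll n$, let $n'$ be just above $\ell$, and let the loops of $\Gamma$ have depth $\gtrsim n$. Suppose $\gamma\in\Gamma$ is the loop of a tight lasso of $x$, and no other loop of $\Gamma$ has its color. Suppose the tail lies in a piece $W$ whose sides all have length $\lesssim\ell$. Then one of the following holds.
\begin{enumerate}
\item $|\gamma|\ll\ell$, and the given lasso is a lasso at scale $n'$.
\item Every lasso of $x$ at scale $n'$ lies in $W$. If moreover $|\gamma|\asymp\ell$, then its loop and $\gamma$ are not alike.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t$ be the time of the first occurrence of the word $u$ of $\gamma$. If $t\lesssim n'$, the given lasso is a lasso at scale $n'$, and $|\gamma|\ll\ell$ because $u$ is impure.

Suppose $t\gg n'$, and take a lasso of $x$ at scale $n'$. If it met $\gamma$, a subword of $u^\infty$ of length $2|u|$ would occur in the itinerary of $x$ at a time $\lesssim n'$. That subword contains $u$, a contradiction. The lasso misses the other loops bounding $W$ by Lemma~\ref{lem:disjoint}. It is connected and contains $x$, so it lies in $W$. If its loop has length $\asymp\ell$ then that loop is pure, whereas $\gamma$ is impure.
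\end{proof}

\subsection{The count}

Let $x_1,\dots,x_N$ be generic for distinct measures. Fix a scale and take a lasso of each $x_i$ from Lemma~\ref{lem:lasso}(2). These lassos are disjoint by Lemma~\ref{lem:disjoint}. Let $\Gamma_0$ be the family of their loops, and let $L$ be the number of impure ones.

\begin{prop}\label{prop:easy}
$N\leq g+s-1$ and $N-L\leq g$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:match}, no piece of $\Gamma_0$ is a disc. An annular piece would be bounded by the two sides of one loop, which is impossible since $g\geq2$. So every piece has negative Euler characteristic. After tilting the bridges slightly, the loops are transverse to the horizontal direction. By the Poincar\'e--Hopf theorem every piece contains a zero. The dual graph of $\Gamma_0$ thus has $N$ edges, at most $s$ vertices, and first Betti number at most $g$. This gives the first bound.

If there were more than $g$ pure loops they would separate $X$. Take a minimal separating family of them. Each of its loops gives exactly one side to each of its two pieces. By Lemma~\ref{lem:match}, two different pure loops share a subword whose length is comparable to the lengths of both. They then have the same color, a contradiction.
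\end{proof}

\begin{prop}\label{prop:hard}
$N+L\leq 3g-3$.
\end{prop}

\begin{proof}
We modify $\Gamma_0$ in steps, keeping a family $\Gamma$ of disjoint loops. The $N-L$ pure loops of $\Gamma_0$ are never changed. Each of the other $L$ indices is \emph{active} or \emph{retired}, and at first all of them are active. We maintain three conditions.
\begin{itemize}
\item[(a)] A retired index has exactly two loops of its color in $\Gamma$, and they are not alike.
\item[(b)] An active index $i$ has exactly one, $\gamma_i$. It is the loop of a tight lasso of $x_i$, whose tail lies in a piece $W_i$. We call the side of $\gamma_i$ on which the tail arrives \emph{marked}.
\item[(c)] For some scale $n$, all loops have depth $\gtrsim n$, and each marked side that is long in its piece has length $\ll n$.
\end{itemize}
They hold for $\Gamma_0$.

Suppose some marked side is long in its piece. Let $\ell$ be the greatest length of such a side, and take $n'$ just above $\ell$. Call a piece \emph{small} if all its sides have length $\lesssim\ell$. Apply Lemma~\ref{lem:descent} to every active $i$ for which $W_i$ is small. In case (1), change nothing. In case (2), take a lasso of $x_i$ at scale $n'$ from Lemma~\ref{lem:lasso}(2), and add its loop $\gamma_i'$ to $\Gamma$. If $\gamma_i'$ and $\gamma_i$ are not alike, retire $i$. If they are alike, delete $\gamma_i$ and keep $i$ active with the new lasso, which is tight because $\gamma_i'$ is impure.

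The new lassos lie in small pieces. So they miss the old loops, and the tails lying in other pieces. By Lemma~\ref{lem:disjoint} they miss each other and the lassos in case (1). Thus (a) and (b) persist.

We check (c) with $n'$ in place of $n$. All depths are $\gtrsim n'$. If $i$ is still active and its piece was small, its loop has length $\lesssim\ell\ll n'$. If its piece was not small, its marked side was not long, by the choice of $\ell$. Such a piece can only have grown, and its longest side has not been deleted. So that marked side is still not long.

The index that defined $\ell$ is retired in this step, by Lemma~\ref{lem:descent}. So after at most $L$ steps no marked side is long. We claim that then every piece $W$, of genus $g_W$ with $b_W$ sides, has at most $3g_W+b_W-3$ marked sides.

By Lemma~\ref{lem:match}, $W$ has at least two long sides, and these are unmarked. So the claim can fail only if $g_W=0$, there are exactly two long sides, and all other sides are marked. By Lemma~\ref{lem:match} and (a), the two long sides then belong to the same loop. There is at least one other side, since $X$ is not a torus. Integrate the closed form $dx$, which measures horizontal displacement, over $\partial W$. The two long sides cancel. The integral over a loop of drift $h$ is $-h$, and a marked side is a left side when $h>0$ and a right side when $h<0$. So each marked side contributes $-|h|<0$. This contradicts Stokes' theorem and proves the claim.

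Suppose $r$ indices are retired, so that $\Gamma$ has $N+r$ loops and $L-r$ marked sides. By additivity of the Euler characteristic,
$$L-r\leq\sum_W(3g_W+b_W-3)=3g-3-(N+r).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Adding $N-L\leq g$ and $N+L\leq3g-3$ gives $2N\leq4g-3$, so $N\leq2g-2$. Proposition~\ref{prop:easy} gives $N\leq g+s-1$. Finally $g+s-1\leq d-g$, so three times the minimum of the two bounds is at most $(2g-2)+2(d-g)=2d-2$.
\end{proof}

\section{Reversing time}\label{sec:inverse}

We return to the map $T$ of Theorem~\ref{thm:technical}. The next proposition completes the proof of Theorem~\ref{thm:lower}.

\begin{prop}
If $c$ is the label of a token of type $B$, then $\mu_c$ is not generic for $T^{-1}$.
\end{prop}

\begin{proof}
Let $k$ run through the ends of the rounds in which this token is delivered to a spoke $B_j$. We use $k$ as the index of Section~\ref{sec:upper} and put $n=K_k$, so that $\Lambda_k\ll n$. Let $u$ be the word of $B_j$ in $\F_k$, and let $r,r'$ be the words of the two rims ending at $b_j$. None of these words is a proper power, since each is the itinerary of a periodic orbit over its least period. Each has a power of length $\asymp n$ in $\cL$. By Proposition~\ref{prop:freq} their colors are distinct, and $B_j$ is the only edge of $\F_k$ with color $\mu_c$. Up to boundedly many letters $u$ is $rr'$, and $|r|\asymp|r'|$ by balancing. So $u$ is impure.

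We first show that every $T$-admissible word of length $n$ is a concatenation of boundedly many $T_k$-admissible words. There is $k'$, with $k'-k$ bounded, such that every petal of $\F_{k'}$ is longer than $n$. By \eqref{eq:chain} the word lies in a chain of two petals of $\F_{k'}$, and so is $T_{k'}$-admissible. By Lemma~\ref{lem:twist}(2) it splits into at most $3^{k'-k}$ words admissible for $T_k$.

Let $h$ be the amount by which $T^{|u|}$ translates $[u]$. We claim that the existence of a point $x$ generic for $\mu_c$ forces $h<0$.

The prefix $x[n]$ contains a subword of length $\asymp n$ of the periodic word of some edge of $\F_k$. By \eqref{eq:pure} that edge has color $\mu_c$, so it is $B_j$. Lemma~\ref{lem:lasso}(1) now gives a tight lasso of $x$ at scale $n$ whose loop $\gamma$ has word $u$. Points whose itineraries begin with the long powers of $r$ and $r'$ give loops $\gamma_r$ and $\gamma_{r'}$ of depth $\gtrsim n$. By Lemma~\ref{lem:disjoint}, the lasso, $\gamma_r$ and $\gamma_{r'}$ are pairwise disjoint.

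Identify the suspension of $T$ with $S$ by matching the polygons. The three loops cross the same cyclic sequences of sides as the closed leaves of the three cylinders at $b_j$, so they are homotopic to those leaves. Hence, like those leaves, they bound a pair of pants $W$, which lies on the left of $\gamma$.

Suppose $h>0$. Then the tail lies in $W$. Lemma~\ref{lem:descent}, with $\ell=|u|$, gives a loop $\gamma'\subset W$ of color $\mu_c$ such that $\gamma'$ and $\gamma$ are not alike. But a simple closed curve in a pair of pants bounds a disc, or bounds an annulus together with a boundary curve. Lemma~\ref{lem:match} excludes both. This proves the claim. By Theorem~\ref{thm:technical} such a point $x$ exists, so $h<0$.

The admissible words of $T^{-1}$ are those of $T$ read backward. Its suspension is the reflection of that of $T$ in $I$, which preserves left and right. So every fact used in the proof of the claim holds for $T^{-1}$ and the reversed words, with $h$ replaced by $-h$. If $\mu_c$ were generic for $T^{-1}$ we would get $-h<0$, a contradiction.
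\end{proof}

\end{document}
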